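\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ybul}{Y_\bullet}
\newcommand{\Bst}{\mathbf{B}}
\newcommand{\Bplus}{\mathbf{B}_+}
\newcommand{\Bminus}{\mathbf{B}_-}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\mult}{mult}
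\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Positivity via differentiation]{Positivity and Newton--Okounkov bodies via differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives an elementary proof of the theorems of K\"uronya and Lozovanu \cite{KL} that describe asymptotic base loci in terms of Newton--Okounkov bodies. Its only cohomological input is Serre's vanishing theorem, applied to a single line bundle.

Lazarsfeld--Musta\c t\u a \cite{LM} and Kaveh--Khovanskii \cite{KKh}, following Okounkov \cite{Ok}, attach a convex body $\Delta_{\ybul}(D)\subseteq\RR^n_+$ to a big divisor $D$ and an admissible flag $\ybul$ on an $n$-dimensional variety. The shape of this body near the origin reflects the positivity of $D$ at the center of the flag. This was shown for surfaces in \cite{KL2}, and in all dimensions in \cite{KL}. In the statements below, $X$ is a smooth complex projective variety of dimension $n$, and $\Delta_\lambda$ is the simplex with vertices $\origin,\lambda\ee_1,\dots,\lambda\ee_n$.

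\begin{theoremA}
For a big $\RR$-divisor $D$ and a point $x\in X$, these conditions are equivalent:
\begin{enumerate}
\item $x\notin\Bminus(D)$;
\item $\origin\in\Delta_{\ybul}(D)$ for some admissible flag $\ybul$ centered at $x$;
\item $\origin\in\Delta_{\ybul}(D)$ for all admissible flags $\ybul$ centered at $x$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
For $D$ and $x$ as above, these conditions are equivalent:
\begin{enumerate}
\item $x\notin\Bplus(D)$;
\item for some admissible flag $\ybul$ centered at $x$ with $Y_1$ ample, $\Delta_{\ybul}(D)$ contains a simplex $\Delta_\lambda$ with $\lambda>0$;
\item for each admissible flag $\ybul$ centered at $x$, $\Delta_{\ybul}(D)$ contains a simplex $\Delta_\lambda$ with $\lambda>0$.
\end{enumerate}
\end{theoremB}

The difficulty lies in $(2)\Rightarrow(1)$ of Theorem A. One is given divisors of small multiplicity at $x$, and has to produce divisors that miss $x$ altogether. The proof in \cite{KL}, the independent one by Choi--Hyun--Park--Won \cite{CHPW}, and the short account by Park--Shin \cite[Lemma 3.3]{PS} all quote the same theorem at this point: if the asymptotic multiplicity $\mult_x\|D\|$ vanishes, then $x\notin\Bminus(D)$. That theorem is due to Nakayama \cite[V.1.9]{Nak}. Its standard proof \cite[Proposition 2.8]{ELMNP1} uses asymptotic multiplier ideals and their uniform global generation, hence resolution of singularities, Nadel vanishing and Castelnuovo--Mumford regularity. In positive characteristic it is proved with test ideals \cite{Mus}.

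We take derivatives instead. The model case is a hypersurface $\{F=0\}\subseteq\PP^n$ of multiplicity $k$ at $x$. A suitable partial derivative of $F$ has multiplicity $k-1$ there, so after $k$ steps we reach a form that does not vanish at $x$. The same can be done on any smooth $X$, at the price of adding a fixed ample divisor $A$ at each step (Lemma~\ref{lem:diff}). The total price is $kA$, which is small whenever the multiplicity is.

Differentiating sections in order to lower their multiplicity is an old idea. We take it from Ein--K\"uchle--Lazarsfeld \cite{EKL}, Ein--Lazarsfeld--Nakamaye \cite{ELN} and Nakamaye \cite{Nm}. The closest earlier argument we know is in \cite[Section 5]{ELMNP2}, where twisted bundles of higher order differential operators give a lower bound for asymptotic vanishing orders along $\Bplus$. Lemma~\ref{lem:diff} is a first order form of this technique, and our point is that it suffices for Theorems A and B. From \cite{KL} we keep the inequality \eqref{eq:mult}, the use of divisors with valuation $\ee_i$, and the idea of subtracting a multiple of $Y_1$.

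We also work throughout with sequences of effective divisors whose classes converge to that of $D$. As a result, real coefficients need no separate treatment in the main proofs, and Theorem B requires neither a slicing theorem nor the extension of sections from members of the flag. The same device gives the third result of \cite{KL} directly from the definitions. It concerns Nakayama's decomposition $D=P_\sigma(D)+N_\sigma(D)$.

\begin{theoremC}
Let $D$ be a big $\RR$-divisor and $\ybul$ an admissible flag with $Y_1=\Gamma$ and $Y_n=\{x\}$.
\begin{enumerate}
\item $\Delta_{\ybul}(D)\subseteq\sigma_\Gamma(D)\ee_1+\RR^n_+$.
\item If $x$ is very general in $\Gamma$, then $\sigma_\Gamma(D)\ee_1\in\Delta_{\ybul}(D)$.
\item $\Delta_{\ybul}(D)=\nu_{\ybul}(N_\sigma(D))+\Delta_{\ybul}(P_\sigma(D))$. In particular $\Delta_{\ybul}(D)=\Delta_{\ybul}(P_\sigma(D))$ if $x\notin\Supp N_\sigma(D)$.
\end{enumerate}
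\end{theoremC}

It is shown in \cite{CHPW}, by means of the deeper results of \cite{ELMNP2}, that the ampleness of $Y_1$ can be dropped from Theorem B. We prove the theorems of \cite{KL} in full, but we do not reprove this later refinement.

Section 1 rewrites the definitions in the form we need. Theorems A, B and C are then proved in Sections 2, 3 and 4.

\section{Notation and preliminaries}

\subsection{Notation}
We write $[D]\in N^1(X)_\RR$ for the numerical class of an $\RR$-divisor $D$, and $\Amp(X)$ for the ample cone, which is open. An effective divisor \emph{avoids} $x$ if $x$ is not in its support. Every ample $\RR$-divisor is $\RR$-linearly equivalent to an effective divisor avoiding a given point. A flag
\[
\ybul:\quad X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_n=\{x\}
\]
is \emph{admissible} and \emph{centered at $x$} if each $Y_i$ is an irreducible subvariety of codimension $i$ that is smooth at $x$.

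Every point $x$ is the center of an admissible flag with $Y_1$ ample. Indeed, by Bertini's theorem one obtains $Y_1,\dots,Y_{n-1}$ by cutting successively with general hyperplanes through $x$ in a projective embedding. If $n=1$, the divisor $Y_1=\{x\}$ is itself ample.

\subsection{Asymptotic base loci}
Let $\Bst(L)$ denote the stable base locus of a $\QQ$-divisor $L$. As in \cite{ELMNP1}, the restricted and augmented base loci of an $\RR$-divisor $D$ are
\[
\Bminus(D)=\bigcup_H\Bst(D+H),\qquad \Bplus(D)=\bigcap_H\Bst(D-H).
\]
Here $H$ runs over the ample $\RR$-divisors for which $D+H$, respectively $D-H$, is a $\QQ$-divisor. In both cases there are such $H$ with arbitrarily small class. The two loci are governed by the convex cone
\[
K_x=\{[F]\mid F\text{ is an effective $\RR$-divisor avoiding }x\}\subseteq N^1(X)_\RR ,
\]
which contains $0$ and $\Amp(X)$. The following is a reformulation of standard facts from \cite[Section 1]{ELMNP1}.

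\begin{proposition}\label{prop:loci}
Let $D$ be an $\RR$-divisor. Then
\begin{enumerate}
\item $x\notin\Bminus(D)$ if and only if $[D]\in\overline{K_x}$;
\item $x\notin\Bplus(D)$ if and only if $[D]\in\Int K_x$.
\end{enumerate}
Moreover, $\Int K_x=\overline{K_x}+\Amp(X)$.
\end{proposition}

\begin{proof}
We start with the last claim. Given $\alpha\in\overline{K_x}$ and an ample class $h$, choose $\beta\in K_x$ so close to $\alpha$ that $h+\alpha-\beta$ is ample. Then $\alpha+h$ lies in the open subset $\beta+\Amp(X)$ of $K_x$. Conversely, an interior class stays in $K_x$ when a small ample class is subtracted.

Next, for a $\QQ$-divisor $L$ we have
\begin{equation}\label{eq:rational}
[L]\in\Int K_x\ \Longrightarrow\ x\notin\Bst(L)\ \Longrightarrow\ [L]\in K_x .
\end{equation}
The second implication is clear. For the first, choose an effective $F$ avoiding $x$ with $L-F$ ample. After a small change of its coefficients $F$ is a $\QQ$-divisor, and then a multiple of $L-F$ is base point free.

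Now apply \eqref{eq:rational} to $L=D\pm H$. If $[D]\in\overline{K_x}$, then each $[D+H]$ is interior, so $x\notin\Bminus(D)$. If $x\notin\Bminus(D)$, then $[D+H]\in K_x$ for arbitrarily small $H$, so $[D]\in\overline{K_x}$. If $[D]$ is interior, then so is $[D-H]$ for small $H$, and $x\notin\Bplus(D)$. If $x\notin\Bplus(D)$, then some $[D-H]$ lies in $K_x$, so $[D]$ is interior.
\end{proof}

\subsection{Newton--Okounkov bodies}
Let $\ybul$ be an admissible flag centered at $x$. Choose regular parameters $z_1,\dots,z_n\in\sO_{X,x}$ such that $Y_i$ has ideal $(z_1,\dots,z_i)$ at $x$. Let $E$ be an effective integral divisor with local equation $f$ at $x$. Its valuation vector $\nu(E)=\nu_{\ybul}(E)$ is computed by dividing $f$ by the highest possible power $z_1^{\nu_1}$, setting $z_1=0$, and continuing with $z_2,\dots,z_n$. Thus $\nu(E)$ is the lexicographically smallest exponent in the Taylor series of $f$. Since $\mult_xE$ is the smallest degree of a monomial in this series,
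\begin{equation}\label{eq:mult}
\mult_xE\leq\nu_1(E)+\dots+\nu_n(E).
\end{equation}

The map $\nu$ is additive, and we extend it linearly to $\RR$-divisors. We have $\nu_1(E)=\mult_{Y_1}E$, and $\nu(E)=\origin$ if $E$ avoids $x$. Let $Z_i$ be the prime divisor on $X$ with local equation $z_i$ at $x$. Then
\begin{equation}\label{eq:coord}
\nu(Z_i)=\ee_i\quad(1\leq i\leq n),\qquad Z_1=Y_1 .
\end{equation}

For a big $\QQ$-divisor $D$, the body $\Delta_{\ybul}(D)$ is the closed convex hull of the vectors $\nu(E)$ with $0\leq E\sim_\QQ D$. Real classes are handled in \cite[Theorem B and Section 4]{LM} by the global body $\Delta(X)\subseteq\RR^n\times N^1(X)_\RR$. This is the closed convex cone spanned by certain pairs $(\nu(E),[E])$ with $E$ effective, and its fibre over the class of a big $\QQ$-divisor $D$ is $\Delta_{\ybul}(D)$. For a big $\RR$-divisor $D$, the body $\Delta_{\ybul}(D)$ is by definition the fibre over $[D]$.

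We call a sequence $(E_j)$ of effective $\RR$-divisors an \emph{approximation} of $D$ if $[E_j]\to[D]$. In these terms the definition reads as follows.

\begin{proposition}\label{prop:body}
Let $D$ be a big $\RR$-divisor. A vector $v$ lies in $\Delta_{\ybul}(D)$ if and only if $\nu(E_j)\to v$ for some approximation $(E_j)$ of $D$.
\end{proposition}

\begin{proof}
The pairs $(\nu(E),[E])$, with $E$ an effective $\RR$-divisor, form a convex cone. Its closure therefore contains $\Delta(X)$, which gives the ``only if'' part. For the converse we may perturb the $E_j$ to effective $\QQ$-divisors without changing the limits. They are big for large $j$, so $(\nu(E_j),[E_j])$ lies in the closed set $\Delta(X)$.
\end{proof}

\section{Restricted base loci}

In this section we prove Theorem A, in the following form.

\begin{theorem}\label{thm:A}
Let $D$ be a big $\RR$-divisor and $\ybul$ an admissible flag centered at $x$. Then $x\notin\Bminus(D)$ if and only if $\origin\in\Delta_{\ybul}(D)$.
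\end{theorem}

Since $D$ is nef exactly when $\Bminus(D)$ is empty \cite[Example 1.18]{ELMNP1}, we recover the nefness criterion of \cite{KL}.

\begin{corollary}
If a big $\RR$-divisor $D$ is nef, then all its Newton--Okounkov bodies contain the origin. Conversely, if each point of $X$ is the center of an admissible flag with $\origin\in\Delta_{\ybul}(D)$, then $D$ is nef.
\end{corollary}

By Serre's theorems we can fix, once and for all, an ample integral divisor $A$ such that
\[
T_X\otimes\sO_X(A)\ \text{ is globally generated}\qquad\text{and}\qquad H^1(X,\sO_X(A))=0 .
\]
The next lemma is the heart of the proof. What matters is that $A$ does not depend on $E$.

\begin{lemma}\label{lem:diff}
Let $E$ be an effective integral divisor and $k=\mult_xE$. Then some member of $|E+kA|$ avoids $x$.
\end{lemma}

\begin{proof}
By induction it is enough to assume $k\geq1$ and to find a member of $|E+A|$ of multiplicity $k-1$ at $x$.

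Let $\fm\subseteq\sO_{X,x}$ be the maximal ideal, $z_1,\dots,z_n$ regular parameters, and $f\in\fm^k\setminus\fm^{k+1}$ a local equation of $E$. As the characteristic is zero, some $\partial f/\partial z_i$ has order exactly $k-1$. Trivialize $\sO_X(A)$ near $x$, and choose a global section $\theta$ of $T_X\otimes\sO_X(A)$ whose value at $x$ is $\partial/\partial z_i$. We regard $\theta$ as a derivation $\sO_X\to\sO_X(A)$. The coefficients of $\theta-\partial/\partial z_i$ lie in $\fm$, so
\[
\theta(f)\equiv\partial f/\partial z_i \pmod{\fm^k}.
\]

If $g$ is an equation of $E$ on any open set and $u$ is a unit there, then
\[
\theta(ug)=u\,\theta(g)+g\,\theta(u)\equiv u\,\theta(g)\pmod g .
\]
Hence, on the scheme $E$, the derivatives of the local equations obey the same transition rule as the equations themselves. They therefore glue to a global section of $\sO_E(E+A)$. In view of the exact sequence
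\[
0\longrightarrow\sO_X(A)\longrightarrow\sO_X(E+A)\longrightarrow\sO_E(E+A)\longrightarrow0
\]
and the vanishing of $H^1(X,\sO_X(A))$, this section lifts to some $s\in H^0(X,\sO_X(E+A))$. At $x$ we have $s=\theta(f)+hf$ with $h\in\sO_{X,x}$. Thus $s\equiv\partial f/\partial z_i\pmod{\fm^k}$. So $s$ is nonzero and has order exactly $k-1$ at $x$.
\end{proof}

Passing to the limit gives a statement that contains the harder halves of both Theorem A and Theorem B.

\begin{proposition}\label{prop:key}
Let $D$ be a big $\RR$-divisor and $\ybul$ an admissible flag centered at $x$. If $(v_1,\dots,v_n)\in\Delta_{\ybul}(D)$, then
\[
[\,D-v_1Y_1+(v_2+\dots+v_n)A\,]\in\overline{K_x}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:body} it suffices to show, for every effective $\RR$-divisor $E$, that $K_x$ contains the class of
\[
\Phi(E)=E-\nu_1(E)Y_1+\bigl(\nu_2(E)+\dots+\nu_n(E)\bigr)A .
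\]
As $\Phi$ is linear and $K_x$ is a convex cone, we may assume that $E$ is prime. If $E=Y_1$, then $\Phi(E)=0$ by \eqref{eq:coord}. Otherwise $\nu_1(E)=0$, and \eqref{eq:mult} gives
\[
\Phi(E)=\bigl(E+(\mult_xE)A\bigr)+cA\qquad\text{with }c\geq0 .
\]
The class of the first summand lies in $K_x$ by Lemma~\ref{lem:diff}. So does that of the second, because $A$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:loci}, the condition $x\notin\Bminus(D)$ means that $[D]\in\overline{K_x}$. If this holds, then $D$ has an approximation by divisors avoiding $x$. These have valuation $\origin$, so $\origin\in\Delta_{\ybul}(D)$ by Proposition~\ref{prop:body}. The converse is the case $v=\origin$ of Proposition~\ref{prop:key}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:diff} also reproves the theorem that it replaces. By linearity, $[E+(\mult_xE)A]\in K_x$ for every effective $\RR$-divisor $E$. If $D$ is big and $\mult_x\|D\|=0$, there are effective $E_j\equiv D$ with $\mult_xE_j\to0$. Hence $[D]\in\overline{K_x}$, that is, $x\notin\Bminus(D)$.
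\end{remark}

\section{Augmented base loci}

Since every point is the center of an admissible flag with $Y_1$ ample, Theorem B follows from the next statement.

\begin{theorem}\label{thm:B}
Let $D$ be a big $\RR$-divisor and $\ybul$ an admissible flag centered at $x$.
\begin{enumerate}
\item If $x\notin\Bplus(D)$, then $\Delta_\lambda\subseteq\Delta_{\ybul}(D)$ for some $\lambda>0$.
\item If $Y_1$ is ample and $\lambda\ee_1\in\Delta_{\ybul}(D)$ for some $\lambda>0$, then $x\notin\Bplus(D)$.
\end{enumerate}
\end{theorem}

As $D$ is ample exactly when $\Bplus(D)$ is empty \cite[Example 1.7]{ELMNP1}, this yields the ampleness criterion of \cite{KL}.

\begin{corollary}
If an $\RR$-divisor $D$ is ample, then each of its Newton--Okounkov bodies contains a simplex $\Delta_\lambda$ with $\lambda>0$. Conversely, a big $\RR$-divisor $D$ is ample if each point of $X$ is the center of an admissible flag for which $Y_1$ is ample and $\Delta_{\ybul}(D)$ contains such a simplex.
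\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By Proposition~\ref{prop:loci} we have $[D]\in\Int K_x$. For small $\lambda>0$ there are therefore effective divisors $F_i\equiv D-\lambda Z_i$ avoiding $x$, for $i=1,\dots,n$. The effective divisor $F_i+\lambda Z_i$ has class $[D]$, and its valuation is $\lambda\ee_i$ by \eqref{eq:coord}. So $\lambda\ee_i\in\Delta_{\ybul}(D)$ by Proposition~\ref{prop:body}. Likewise $\origin\in\Delta_{\ybul}(D)$, since $[D]\in K_x$. By convexity, $\Delta_\lambda\subseteq\Delta_{\ybul}(D)$.

(2) Proposition~\ref{prop:key}, applied to $v=\lambda\ee_1$, gives $[D-\lambda Y_1]\in\overline{K_x}$. Hence $[D]\in\overline{K_x}+\Amp(X)$, and Proposition~\ref{prop:loci} shows that $x\notin\Bplus(D)$.
\end{proof}

\section{Divisorial Zariski decomposition}

Let $D$ be a big $\RR$-divisor. For a prime divisor $\Gamma$, Nakayama \cite[Chapter III]{Nak} defines
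\[
\sigma_\Gamma(D)=\lim_{\epsilon\to0^+}\ \inf\{\mult_\Gamma E\mid 0\leq E\sim_\RR D+\epsilon A\},
\]
and then sets
\[
N_\sigma(D)=\sum_\Gamma\sigma_\Gamma(D)\,\Gamma,\qquad P_\sigma(D)=D-N_\sigma(D).
\]
The properties we need are due to him. We include their short proofs in the language of approximations.

\begin{lemma}\label{lem:sigma}
Let $D$ be a big $\RR$-divisor and $\Gamma$ a prime divisor.
\begin{enumerate}
\item Every approximation $(E_j)$ of $D$ satisfies $\liminf_j\mult_\Gamma E_j\geq\sigma_\Gamma(D)$.
\item $N_\sigma(D)$ is a finite sum with finite coefficients, and $P_\sigma(D)$ is big.
\item Some approximation $(E_j)$ of $D$ satisfies $\mult_\Gamma E_j\to\sigma_\Gamma(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\epsilon>0$. For large $j$ the divisor $D+\epsilon A-E_j$ is ample, hence $\RR$-linearly equivalent to an effective divisor whose support does not contain $\Gamma$. Adding $E_j$, we see that the infimum in the definition of $\sigma_\Gamma(D)$ is at most $\mult_\Gamma E_j$. Let $j\to\infty$, and then $\epsilon\to0$.

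(2) Write $D\equiv H+G$ with $H$ ample and $G$ effective. For any prime divisor $\Gamma$ there is an effective $H'\equiv H$ whose support does not contain $\Gamma$. Part (1), applied to the constant sequence $H'+G$, gives $\sigma_\Gamma(D)\leq\mult_\Gamma G$. Thus $N_\sigma(D)\leq G$, and $P_\sigma(D)\equiv H+(G-N_\sigma(D))$ is big.

(3) Choose an effective $E_j\sim_\RR D+\frac1jA$ whose multiplicity along $\Gamma$ is within $1/j$ of the infimum.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use Proposition~\ref{prop:body} throughout, and write $N=N_\sigma(D)$ and $P=P_\sigma(D)$.

(1) This follows from Lemma~\ref{lem:sigma}(1), because $\nu_1=\mult_\Gamma$ and every $\nu_i$ is nonnegative on effective divisors.

(2) Take an approximation as in Lemma~\ref{lem:sigma}(3); its choice involves only $D$ and $\Gamma$. Write $E_j=a_j\Gamma+F_j$ with $\Gamma\not\subseteq\Supp F_j$. If $x\in\Gamma$ lies outside the countably many proper closed subsets $\Gamma\cap\Supp F_j$, then $\nu(E_j)=a_j\ee_1\to\sigma_\Gamma(D)\ee_1$.

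(3) Adding $N$ to an approximation of $P$ gives an approximation of $D$. Hence $\nu(N)+\Delta_{\ybul}(P)\subseteq\Delta_{\ybul}(D)$.

Conversely, let $(E_j)$ be an approximation of $D$ with $\nu(E_j)\to v$, and let $N_j$ be the coefficientwise minimum of $E_j$ and $N$. The $N_j$ are supported on the finitely many components of $N$, and their coefficients converge to those of $N$ by Lemma~\ref{lem:sigma}(1). So $(E_j-N_j)$ is an approximation of $P$, and $\nu(E_j-N_j)\to v-\nu(N)$. Thus $v\in\nu(N)+\Delta_{\ybul}(P)$.

Finally, $\nu(N)=\origin$ when $N$ avoids $x$.
\end{proof}

\end{document}
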